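\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand\eps{\varepsilon}
\newcommand\Prb{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cT{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}

\title{The distribution of the chromatic number in the random geometric graph model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_{n,r}$ be the graph on $n$ uniform random points of the unit square in which two points are adjacent if they are at distance at most $r$. M\"uller proved that its chromatic number is concentrated on two values when $nr^2=o(\log n)$. For $nr^2\sim t\log n$, McDiarmid and M\"uller proved that $\chi(G_{n,r})\sim f(t)nr^2$ for a certain function $f$, leaving the distribution open.

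We show that, for every $t>0$, the chromatic number has fluctuations of constant order but is not concentrated on any bounded number of values. For all but a vanishing proportion of radii we determine the law: for a suitable centring $z_n$,
\[
\Prb(\chi(G_{n,r})\le k)=\exp\bigl(-e^{-s(k-z_n)}\bigr)+o(1),\qquad s=-\frac1{t^2f'(t)}.
\]
The same results hold in every dimension and norm as long as $f(t)$ exceeds its limit at infinity.
\end{abstract}

\section*{Introduction}

Fix a norm on $\R^d$. Choose $n$ points independently and uniformly from $[0,1]^d$, and join two of them whenever their distance is at most $r$. We write $G_{n,r}$ for this random geometric graph, and say that an event holds \emph{with high probability} (whp) if its probability tends to one as $n\to\infty$. The case to keep in mind is the Euclidean plane.

How many colours are needed to colour $G_{n,r}$? The answer depends on $nr^d$, which is essentially proportional to the average degree. McDiarmid~\cite{McD} and Penrose~\cite{Pen} studied the ranges where $nr^d$ is much smaller or much larger than $\log n$, and McDiarmid and M\"uller~\cite{MM} found the first order behaviour in between.

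Their answer needs some notation. Call a set \emph{separated} if all its distances exceed $1$, and let $1/\beta$ be the supremum of the densities of separated sets; in the Euclidean plane $\beta=\sqrt3/2$. Let $\cF$ be the set of measurable $\phi\colon\R^d\to[0,1]$ whose sum over each separated set is at most $1$. Put $H(y)=y\log y-y+1$, write $\cH(g)=\int H(g)$ for measurable $g\ge0$, and let
\[
f(t)=\sup\Bigl\{\int\phi g\ :\ \phi\in\cF,\ \cH(g)\le 1/t\Bigr\}.
\]
(For a given $\phi$ the best $g$ has the form $e^{s\phi}$, which gives the formula used in~\cite{MM}.) Theorem~1.1 of~\cite{MM} says that if $nr^d/\log n\to t$ then $\chi(G_{n,r})/(nr^d)\to f(t)$ almost surely, and that $f$ is continuous and non-increasing, with limits $\infty$ at $0$ and $\beta$ at $\infty$. It is also shown there that, unless the unit ball has packing density one, the chromatic number exceeds the clique number by a constant factor once $t$ passes a certain threshold.

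Much more is known in the sparse range. M\"uller~\cite{Mul} proved that if $nr^d=o(\log n)$ then whp $\chi(G_{n,r})$ takes one of two consecutive values. The papers~\cite{MM,Mul} leave the following open.

\begin{question}
What is the distribution of $\chi(G_{n,r})$ when $nr^d$ has order $\log n$? In particular, is it still concentrated on a bounded number of values?
\end{question}

Let $t_*=\sup\{t:f(t)>\beta\}\in(0,\infty]$. We shall see that $t_*=\infty$ in the Euclidean plane. Our first theorem answers the second part of the question in the negative.

\begin{theorem}\label{t:tails}
Let $T\subset(0,t_*)$ be a compact interval. There are constants $c,C>0$ such that, whenever $nr^d/\log n\in T$, there are integers $k_n$ for which
\begin{align*}
e^{-C(j+1)}&\le\Prb(\chi(G_{n,r})>k_n+j)\le Ce^{-cj},\\
\exp\bigl(-e^{C(j+1)}\bigr)&\le\Prb(\chi(G_{n,r})\le k_n-j)\le\exp\bigl(-ce^{cj}\bigr)
\end{align*}
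for each fixed integer $j\ge0$ and all sufficiently large $n$.
\end{theorem}

Our second theorem identifies the distribution, for almost all radii, as a discretised Gumbel law. We shall show that $f$ has a negative derivative at all but countably many points of $(0,t_*)$. At these points put $s(t)=-1/(t^2f'(t))$.

\begin{theorem}\label{t:gumbel}
Let $T\subset(0,t_*)$ be a compact interval. There are sets $\mathcal E_n\subset T$ of measure $O((\log n)^{-1/(50d)})$, and real numbers $z_n(t)\sim tf(t)\log n$, such that if $nr^d=t\log n$ then
\[
\Prb(\chi(G_{n,r})\le k)=\exp\bigl(-e^{-s(t)(k-z_n(t))}\bigr)+o(1),
\]
uniformly over $t\in T\setminus\mathcal E_n$ and $k\in\Z$.
\end{theorem}

We have not been able to remove the exceptional sets $\mathcal E_n$. (A similar restriction, to almost all $n$, appears in work on random Borsuk graphs~\cite{AIMS}.) On the other hand, the condition $t<t_*$ is no restriction in the main case.

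\begin{theorem}\label{t:plane}
In the Euclidean plane $f(t)>\sqrt3/2$ for every $t$; that is, $t_*=\infty$.
\end{theorem}

Thus, in the plane and with $nr^2=O(\log n)$, the chromatic number is concentrated on a bounded number of values if and only if $nr^2=o(\log n)$.

It is instructive to compare the chromatic number with the maximum degree, for which a discrete Gumbel law in this range was obtained by Otsuka~\cite{Ots}. The maximum degree is by definition a maximum of point counts. The chromatic number is not defined locally, and we have no description of the subgraphs which force it to be large. The linear programming estimates of~\cite{MM} determine it only up to an error which is much larger than its fluctuations. We therefore compare the probabilities of consecutive values directly, by deleting and adding points. The deletion step sharpens a technique used by Falgas-Ravry and Walters~\cite{FW} for the connectivity of nearest neighbour graphs.

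Colourings of geometric graphs model the assignment of channels to radio transmitters, where nearby transmitters must use different channels~\cite{McD}. The range $nr^d=\Theta(\log n)$ is the one in which such a network becomes connected. Theorem~\ref{t:tails} says that, to reduce the chance of running out of channels from a half to a small fixed $\eps$, it is necessary and sufficient to provide of order $\log(1/\eps)$ further channels.

\subsection*{Outline of Paper}

Section~\ref{s:weights} contains deterministic facts about weight functions. In Section~\ref{s:local} we relate the colourability of $G_{n,r}$ to the probability $p_k$ that a small window needs more than $k$ colours.

In Section~\ref{s:delete} we delete independent sets from the dense part of such a window, and obtain a lower bound on $p_{k-1}/p_k$ with the correct constant. In Section~\ref{s:add} we show that this ratio is bounded above.

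Theorems~\ref{t:tails} and~\ref{t:gumbel} are deduced in Section~\ref{s:law}, and Theorem~\ref{t:plane} is proved in Section~\ref{s:plane}.

\section{Weights and tiles}\label{s:weights}

We rescale so that the connection distance is $1$. The points then have intensity $\lambda=nr^d$ in a cube of volume $n/\lambda$. For a finite set $P$ we write $\chi(P)$ for the least number of separated sets covering $P$, and $\phi(P)=\sum_{y\in P}\phi(y)$. Note that $\chi(P)\ge\phi(P)$ for all $\phi\in\cF$.

The cost of needing $x\lambda$ colours will be given by the non-decreasing function
\[
J(x)=\inf\Bigl\{\cH(g):\int\phi g\ge x\text{ for some }\phi\in\cF\Bigr\}.
\]
For $\kappa\ge1$, let $\nu_\kappa(\phi)$ be the supremum of $\phi(I)$ over sets $I$ with all distances greater than $\kappa$, and let $\cF_\kappa$ be the set of measurable $\phi\ge0$ with $\nu_\kappa(\phi)\le1$. Rescaling by $\kappa$ shows that
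\begin{equation}\label{e:scale}
\cH(g)\ge J\Bigl(\kappa^{-d}\int\phi g\Bigr)\qquad\text{for all }\phi\in\cF_\kappa.
\end{equation}
We shall also use the inequality
\begin{equation}\label{e:young}
uy\le H(y)+e^u-1,
\end{equation}
in which equality holds when $y=e^u$.

\begin{lemma}\label{l:J}
Let $X=[x_1,x_2]\subset(\beta,\infty)$. There is a constant $C$ such that $J(x)-Cx^2$ is concave on $X$, and such that $J(x)$, its right derivative $J'(x)$, and
\[
a(x)=xJ'(x)-J(x)
\]
all lie in $[1/C,C]$ for $x\in X$. Moreover $J(f(t))=1/t$ for all $t<t_*$.
\end{lemma}

\begin{proof}
Averaging over the translates of a periodic separated set shows that $\int\phi\le\beta$ for $\phi\in\cF$. By~\eqref{e:young}, for $x>\beta$ we have $J=\inf J_\phi$, where $\phi\in\cF$ has positive integral and
\[
J_\phi(x)=\sup_s\Bigl(sx-\int(e^{s\phi}-1)\Bigr).
\]
The supremum is attained at $s=J_\phi'(x)$, which satisfies $\int\phi e^{s\phi}=x$. Using in turn $\phi\le1$, $e^y-1\le y(1+e^y)/2$ and $e^y-1\le ye^y$, we get
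\[
s\ge\log\frac x\beta,\qquad J_\phi(x)\ge\frac{s(x-\beta)}2,\qquad
J_\phi''(x)=\Bigl(\int\phi^2e^{s\phi}\Bigr)^{-1}\le\frac s{x-\beta}.
\]
The second inequality shows that $J_\phi(x)/(x-\beta)^2$ is non-increasing. On $X$ we may restrict the infimum to those $\phi$ with $J_\phi(x_1)\le J(x_2)+1$, and for these $J_\phi$, $J_\phi'$ and $J_\phi''$ are uniformly bounded. Both $J_\phi'$ and
\[
x^2\bigl(J_\phi(x)/x\bigr)'=\int(e^{s\phi}-1)\ge s\int\phi\ge sxe^{-s}
\]
are bounded away from zero. Concavity of $J_\phi(x)-Cx^2$ and bounds on difference quotients pass to the infimum. Applying this on a slightly larger interval gives the first assertion.

Finally, $J(x)\le1/t$ for $x<f(t)$ and $J(x)\ge1/t$ for $x>f(t)$, so the last assertion follows by continuity.
\end{proof}

In particular $J'$ has bounded variation on $X$. Also $f$ is differentiable on $(0,t_*)$ outside a countable set, and $s(t)=J'(f(t))$.

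\medskip\noindent
{\it Remark:} Until the end of Section~\ref{s:law} we fix $T$, and an interval $X=[x_1,x_2]\subset(\beta,\infty)$ containing $f(T)$ in its interior. We write $\ell=\log n$ and $x=k/\lambda$, and assume that $n$ is large, that $\frac12\min T\le\lambda/\ell\le2\max T$, and that $x\in X$. All estimates are uniform in such $k$ and $\lambda$. In the applications these ratios stay away from the ends of their ranges, so we change $k$ and $\lambda$ by $o(\ell)$ without comment. Constants depend only on the norm, $T$ and $X$.

\medskip
We next fix a way of colouring regions of ordinary density. Choose a separated set $\Gamma$ of density greater than $1/x_1$ which is invariant under some lattice $L\Z^d$. Divide $\R^d$ into half-open cubes of side $h$, called \emph{tiles}, with $L/h$ an integer. We take $h$ so small that tiles have diameter less than $1$ and, for some $\kappa_0>1$, distinct tiles meeting $\Gamma$ are more than $\kappa_0$ apart.

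Translate the family of tiles meeting $\Gamma$ by each element of $h\Z^d/L\Z^d$, and list the resulting families periodically as $\cT_1,\cT_2,\dots$. Colour $i$ is \emph{standard} for a tile if the tile belongs to $\cT_i$. Each tile has $\alpha m+O(1)$ standard colours among $1,\dots,m$, where $\alpha>h^d/x_1$ is a constant. Fix $\gamma>0$ with
\begin{equation}\label{e:gamma}
(1+\gamma)^5h^d\le\alpha x_1 .
\end{equation}

A tile is \emph{heavy} for a pointset if it contains more than $(1+\gamma)\lambda h^d$ points, and \emph{warm} if it contains more than $(1+\gamma/2)\lambda h^d$. Similarly, it is heavy or warm for a function $g$ if the average of $g$ over it exceeds $1+\gamma$ or $1+\gamma/2$. By~\eqref{e:gamma}, a pointset with no heavy tile can be properly $k$-coloured by using distinct standard colours in each tile. By Jensen's inequality there is a constant $K$ such that every $g$ with $\cH(g)\le J(x_2)+1$ has at most $K$ warm tiles.

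Measure the distance between tiles in \emph{steps}, where a step moves to any tile touching the current one. Fix an integer $b$ such that tiles at least $b$ steps apart are at distance greater than $\kappa_0$. Given a set $Z$ of tiles, let $Z^j$ be the union of the tiles at most $bj$ steps from $Z$. The \emph{level} of a tile is the least $j$ for which it lies in $Z^j$. Tiles whose levels differ by at least two are more than $\kappa_0$ apart.

The next lemma says that a weight function may be confined to a neighbourhood of the heavy tiles at an exponentially small cost.

\begin{lemma}\label{l:trunc}
Let $Z$ be the set of heavy tiles of $g$, let $1\le\kappa\le\kappa_0$, and let $\phi\in\cF_\kappa$. Suppose that $y=\int\phi g$ is finite and at least $x_1/(1+\gamma)$. Then for each integer $i\ge0$ there is a $\psi\in\cF_\kappa$, vanishing outside $Z^i\cap\{\phi>0\}$, with
\[
\int\psi g\ge\bigl(1-(1+\gamma)^{-i}\bigr)y .
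\]
\end{lemma}

\begin{proof}
Let $\phi_j$ be the restriction of $\phi$ to $Z^j$ and let $m_j=\int(\phi-\phi_j)g$. Summing over tiles $Q$, and averaging over the families $\cT_1,\cT_2,\dots$, gives
\[
m_j\le(1+\gamma)h^d\sum_Q\sup_Q(\phi-\phi_j)
\le\frac{(1+\gamma)h^d}{\alpha}\,\nu_\kappa(\phi-\phi_j)
\le\frac{y}{1+\gamma}\,\nu_\kappa(\phi-\phi_j).
\]
The supports of $\phi_j$ and $\phi-\phi_{j+1}$ are more than $\kappa$ apart, so
\[
\nu_\kappa(\phi_j)\le1-\nu_\kappa(\phi-\phi_{j+1})\le1-(1+\gamma)m_{j+1}/y .
\]
If $(1+\gamma)m_{j+1}>m_j$ for some $j<i$, then $\nu_\kappa(\phi_j)<1-m_j/y$, and $\psi=\phi_j/(1-m_j/y)$ satisfies $\int\psi g=y$. Otherwise $m_i\le(1+\gamma)^{-i}y$, and we take $\psi=\phi_i$.
\end{proof}

We obtain \emph{cells} by dividing the tiles dyadically into equal cubes. A family of cells is \emph{spread} if any two points in different members are at distance greater than $1$. Let $\Delta$ be the diameter of the unit cube. A non-negative function which is constant on cells of side $\eps$, and has sum at most $1$ over every spread family, belongs to $\cF_{1+2\Delta\eps}$. The following rounding argument is the one used in~\cite{MM}.

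\begin{lemma}\label{l:LP}
Let $Y$ be a finite set contained in $m$ cells of side $\eps$. There is a $w\in\cF_{1+2\Delta\eps}$, constant on each of these cells and zero elsewhere, such that $\chi(Y)\le w(Y)+m$.
\end{lemma}

\begin{proof}
Give non-negative weights to the spread families, with least possible total, so that each of the $m$ cells $Q$ is covered at least $|Y\cap Q|$ times. A basic optimal solution has at most $m$ non-zero weights, and rounding these up gives a colouring of $Y$. Take $w$ to be an optimal solution of the dual programme.
\end{proof}

\section{Local obstacles to colourability}\label{s:local}

Let
\[
\rho=\lceil(\log\ell)^2\rceil,\qquad \eta=\ell^{-1/(4d)},\qquad W=[0,L\rho^2)^d .
\]
We call $W$ and its translates by $L\Z^d$ \emph{windows}. Let $P$ be a Poisson process of intensity $\lambda$ in $W$, and put
\[
p_k=p_k(\lambda)=\Prb(\chi(P)>k).
\]
Divide $W$ into \emph{fine} cells, of side between $\eta$ and $2\eta$. There are $N_0=\ell^{1/4+o(1)}$ of them, and each receives $\mu=\Theta(\ell^{3/4})$ points on average. The \emph{profile} of $P$ is the function $g$ which equals $|P\cap Q|/\mu$ on each fine cell $Q$ and equals $1$ outside $W$. We say that $P$ is \emph{tame} if $\cH(g)\le J(x)+\eta$. A tame pointset has at most $K$ warm tiles and, by~\eqref{e:scale} and Lemma~\ref{l:J}, its profile satisfies
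\begin{equation}\label{e:tame}
\int wg\le\kappa^d\bigl(x+O(\eta)\bigr)\qquad\text{for all }w\in\cF_\kappa.
\end{equation}

\begin{lemma}\label{l:LD}
We have $\log p_k=-\lambda J(x)+O(\eta\ell)$, and the probability that $P$ is not tame is at most $e^{-\eta\lambda/2}p_k$.
\end{lemma}

\begin{proof}
Any given profile $g$ has probability at most $e^{-\lambda\cH(g)}$. At most $(\ell^2+1)^{N_0}$ profiles have $|P|\le\ell^2$, and $\Prb(|P|>\ell^2)\le e^{-\ell^2}$. Hence, for bounded $y$,
\begin{equation}\label{e:types}
\Prb(\cH(g)\ge y)\le\exp(-\lambda y+\sqrt\ell).
\end{equation}
If $\chi(P)>k$ then $\cH(g)\ge J(x)-O(\eta)$, by Lemma~\ref{l:LP} and~\eqref{e:scale}. This gives the upper bound on $p_k$.

For the lower bound, take $\phi$ with $J_\phi(x)\le J(x)+1/\lambda$ and the corresponding $g=e^{s\phi}$, as in the proof of Lemma~\ref{l:J}. Then $g$ is bounded and has at most $K$ heavy tiles. Lemma~\ref{l:trunc} with $i=\rho$ gives a $\psi\in\cF$ with $\int\psi g\ge x-1/\lambda$. Its support splits into pieces of diameter $O(\rho)$ at mutual distances greater than $1$. Since $\nu_1$ is additive over these pieces, we may replace $\psi$ by a multiple of its restriction to one of them. After translating $\psi$ and $g$, we may assume that this piece lies in $W$.

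Now consider a Poisson process of intensity $(\lambda+\lambda^{2/3})g$ in $W$. For this process, $\psi(P)$ has mean at least $k+\Omega(\ell^{2/3})$. The logarithm of the likelihood ratio with respect to the original process has mean at most $\lambda J(x)+O(\ell^{2/3}|W|)$. Both have variance $O(\ell|W|)$, so Chebyshev's inequality gives
\[
p_k\ge\Prb(\psi(P)>k)\ge\exp\bigl(-\lambda J(x)-O(\ell^{2/3}|W|)\bigr).
\]
Since $\ell^{2/3}|W|=o(\eta\ell)$, this and~\eqref{e:types} complete the proof.
\end{proof}

To pass from windows to the whole graph we must join an arbitrary colouring near the heavy tiles to the standard colouring far from them. The idea is to convert the colours to standard use a few at a time as we move outwards. Standard colours are more efficient than the colours they replace, so the number converted can grow geometrically. A few spare colours are enough to start the process.

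\begin{lemma}\label{l:extend}
There is an integer constant $C_0$ with the following property. Let $P$ be a finite set, and let $Z$ be a non-empty set of at most $K$ tiles which includes all its heavy tiles. Let $i\ge0$ and $M$ be integers with $C_0\log(i+2)\le M<k$. Let $U\subseteq P\setminus Z^{i+1}$ have at most
\[
\min\{k,M(1+\gamma)^{j-i}\}/C_0
\]
points in each tile of level $j$. Suppose that $P\setminus U$ has a proper $k$-colouring in which $M$ of the colours are not used outside $Z^i$. Then $P$ has a proper $k$-colouring in which every point of level greater than $i+C_0\log k$ has a standard colour.
\end{lemma}

\begin{proof}
Name the $M$ special colours $1,\dots,M$, and name the others $M+1,\dots,k$ in a uniformly random order. For $j\ge i+1$ put
\[
k_j=\min\bigl\{k,\lfloor M(1+\gamma)^{j-i-1}\rfloor\bigr\}.
\]
In each tile of level $j\ge i+2$, uncolour the points with colours in $(M,k_j]$. We try to give these points, and the points of $U$ in the tile, distinct standard colours from $1,\dots,k_{j-1}$.

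If this succeeds then the colouring is proper. Indeed, two newly coloured points cannot conflict. A neighbour of a newly coloured point of level $j$ has level at least $j-1$, so if it has kept its colour then that colour exceeds $k_{j-1}$. Moreover all colours are standard at the levels where $k_j=k$.

By~\eqref{e:gamma}, a tile of level $j\ge i+2$ contains at most $(1+\gamma)^{-4}\alpha k$ points, and their old colours are distinct. The number we uncolour is thus hypergeometric with mean at most $(1+\gamma)^{-4}\alpha k_j$. By the Chernoff bound it exceeds $(1+\gamma)^{-3}\alpha k_j$ with probability at most $e^{-ck_j}$, and it never does so if $k_j=k$. If $C_0$ is large then
\[
\sum_{j\ge i+2}K(2bj+1)^d\exp\bigl(-c\lfloor M(1+\gamma)^{j-i-1}\rfloor\bigr)<1,
\]
so there is an ordering for which this happens in no tile. A tile of level $j$ then needs at most $(1+\gamma)^{-3}\alpha k_j+2(1+\gamma)k_j/C_0$ new colours. It has $\alpha k_{j-1}-O(1)\ge(1+\gamma)^{-2}\alpha k_j$ available, which is enough if $C_0$ is large.
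\end{proof}

Link two warm tiles of a pointset if they are at most $7b\rho$ steps apart, and call the resulting components \emph{clusters}. The sets $Z^{3\rho}$ belonging to different clusters $Z$ are more than $1$ apart. A cluster $Z$ is \emph{resolved} if the points in $Z^{3\rho}$ have a proper $k$-colouring which is standard outside $Z^{2\rho}$.

We say that a window is \emph{bad} if the pointset in it is not tame or has an unresolved cluster, and we write $q_k=q_k(\lambda)$ for the probability of this. Lemma~\ref{l:extend} with $i=0$ and $U=\emptyset$ shows that
\begin{equation}\label{e:unres}
\text{if $P$ is tame and has an unresolved cluster, then }\chi(P)>k-C_0.
\end{equation}
By Lemma~\ref{l:LD} it follows that
\begin{equation}\label{e:crude}
q_k\le2p_{k-C_0}.
\end{equation}

We can now compare the global and local events. As in~\cite{BBSW,FW}, we use disjoint windows for one bound and overlapping windows for the other. Let $N=n/(\lambda|W|)$ and $\lambda^\pm=(1\pm n^{-1/3})\lambda$.

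\begin{theorem}\label{t:global}
If $\lambda=nr^d$ then
\[
e^{-Nq_k(\lambda^+)}-o(1)\le\Prb(\chi(G_{n,r})\le k)\le e^{-Np_k(\lambda^-)}+o(1).
\]
\end{theorem}

\begin{proof}
We may couple the $n$ rescaled points with Poisson processes of intensities $\lambda^-$ and $\lambda^+$ so that, inside the cube, whp they contain the first and are contained in the second. The cube contains $(1-o(1))N$ disjoint windows, and the upper bound follows by independence.

For the lower bound, take the second process on all of $\R^d$. Define the \emph{centre} of a window by removing a margin of width $7b\rho(K+1)L$. Cover the cube by the disjoint centres of $(1+o(1))N$ windows. Each window meets fewer than $3^d$ others, and $q=q_k(\lambda^+)$ tends to zero. So there is a $y=(1+o(1))q$ with $q\le y(1-y)^{3^d}$. By the Lov\'asz Local Lemma~\cite[Lemma~5.1.1]{AS}, the probability that none of these windows is bad is at least $(1-y)^{(1+o(1))N}=e^{-Nq}-o(1)$.

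Suppose that none is bad. Each window has at most $K$ warm tiles, so if a cluster $Z$ of the whole process meets the centre of a window then $Z^{3\rho}$ lies in that window. Hence $Z$ is resolved. Colour each such $Z^{3\rho}$ accordingly. The remaining tiles meeting the cube are not warm, and we give their points standard colours. The result is a proper $k$-colouring.
\end{proof}

\section{Deleting points from an obstacle}\label{s:delete}

We now show that a window which needs about $k$ colours has a predictable surplus of points. Let $\zeta=\eta^{1/3}$, and let $s_-$ and $s_+$ be the infimum and supremum of $J'$ on $[x-\zeta,x+\zeta]$.

\begin{lemma}\label{l:dense}
Suppose that $P$ is tame and $\chi(P)>k-\sqrt\ell$. Let $g$ be its profile and $Z$ its set of heavy tiles. Then
\[
xs_--J(x)-\zeta\le\int_W(g-1)\le xs_+-J(x)+\zeta .
\]
Moreover there is a spread family $I$ of fine cells in $W\cap Z^\rho$, with $g>1$ on each of them, such that
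\[
\sum_{Q\in I}\log g(Q)\ge s_--O(\zeta).
\]
\end{lemma}

\begin{proof}
Put $\kappa=1+4\Delta\eta$. By Lemmas~\ref{l:LP} and~\ref{l:trunc} there is a $\psi\in\cF_\kappa$, vanishing outside $W\cap Z^\rho$, with $\int\psi g\ge x-O(\eta)$. Let $V$ be either $W$ or $W\cap Z^\rho$. For $|u|\le\sqrt\eta$, apply~\eqref{e:scale} to the function which equals $e^ug$ on $V$ and $1$ elsewhere. This gives
\[
J(e^ux)-O(\eta)\le e^u\int_VH(g)+ue^u\int_V(g-1)+H(e^u)|V| .
\]
Taking $u=0$ and using tameness, we see that $\int_VH(g)=J(x)+O(\eta)$. Therefore
\[
u\int_V(g-1)\ge e^{-u}J(e^ux)-J(x)-O(\eta|W|)=u\bigl(x\bar s-J(x)\bigr)-O(\eta|W|)
\]
for some $\bar s\in[s_-,s_+]$ depending on $u$. Since $\sqrt\eta|W|=o(\zeta)$, the choices $u=\pm\sqrt\eta$ prove the first assertion, with either $V$ in place of $W$.

Now let $V=W\cap Z^\rho$. We have
\[
\int_Vg\log g=\int_VH(g)+\int_V(g-1)\ge xs_--O(\zeta).
\]
Let $\sigma>0$ be the largest sum of $(\log g)_+$ over a spread family of fine cells in $V$. The restriction of $(\log g)_+/\sigma$ to $V$ belongs to $\cF_\kappa$, so~\eqref{e:tame} gives $\int_Vg\log g\le\sigma(x+O(\eta))$. Hence $\sigma\ge s_--O(\zeta)$.
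\end{proof}

\begin{corollary}\label{c:deriv}
We have
\[
xs_--J(x)-2\zeta\le\frac{\partial}{\partial\lambda}\log p_k(\lambda)\le xs_+-J(x)+2\zeta .
\]
In particular this derivative lies between two positive constants.
\end{corollary}

\begin{proof}
The derivative is the expectation of $|P|/\lambda-|W|=\int_W(g-1)$ conditional on $\chi(P)>k$. By Lemma~\ref{l:LD}, and the Poisson tail bound for $|P|>\ell^2$, the pointsets which are not tame contribute $o(\zeta)$. Now apply Lemmas~\ref{l:dense} and~\ref{l:J}.
\end{proof}

Removing a point from an overfull region makes a configuration more likely by a constant factor. This is the basis of the argument of Falgas-Ravry and Walters~\cite[Section~3]{FW}, who remove points from a single tile and sum over the choices of that tile. We need the exact factor. So we remove points from a whole spread family, and choose the family in a way that can be recovered afterwards.

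\begin{lemma}\label{l:delete}
Let $M$ be an integer with $1\le M\le\lceil\log\ell\rceil$. Let $E$ be an event on which $P$ is tame and $\chi(P)>k-\sqrt\ell$. Let $E'$ be an event containing every pointset obtained from some $P\in E$ by deleting $M$ separated subsets of $Z^\rho$, where $Z$ is the set of warm tiles of $P$. Then
\[
\Prb(E')\ge e^{M(s_--O(\zeta))}\,\Prb(E).
\]
\end{lemma}

\begin{proof}
Let $\mathbf n=(n_Q)\in\Z^{N_0}$ be the vector of point counts in the fine cells. Partition $\Z^{N_0}$ into boxes of side $B=\lceil\sqrt\ell\rceil$. Call $\mathbf n$ \emph{safe} if subtracting $M$ from every coordinate leaves it in the same box. By averaging over translates of the partition, we may assume that $E$ occurs with a safe vector with probability at least $(1-N_0M/B)\Prb(E)$.

For each box which contains the vector of a member of $E$, fix one such member, with profile $g$, and a family $I$ given for it by Lemma~\ref{l:dense}. For safe $\mathbf n$ in this box, let $\mathbf n'$ be obtained by subtracting $M$ from the coordinates in $I$. Since $\mathbf n'$ lies in the same box, the map $\mathbf n\mapsto\mathbf n'$ is injective.

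As $N_0B=o(\lambda)$, the heavy tiles of $g$ are warm for every pointset with vector $\mathbf n$. So deleting $M$ points from each cell of $I$ takes any such pointset in $E$ into $E'$. Given the counts, the points are independent and uniform in their cells. Deleting the last $M$ in each cell of $I$ shows that $\Prb(E'\mid\mathbf n')\ge\Prb(E\mid\mathbf n)$. Finally,
\[
\frac{\Prb(\mathbf n')}{\Prb(\mathbf n)}=\prod_{Q\in I}\prod_{i=0}^{M-1}\frac{n_Q-i}{\mu}
\ge\prod_{Q\in I}\bigl(g(Q)(1-B/\mu)\bigr)^M .
\]
The family $I$ has at most one cell in each tile, so both $|I|B/\mu$ and $N_0/B$ are at most $\ell^{-1/4+o(1)}=o(\zeta)$. Summing over $\mathbf n$ proves the lemma.
\end{proof}

We apply this twice. In the second application the deleted sets supply the spare colours needed in Lemma~\ref{l:extend}.

\begin{corollary}\label{c:ratio}
We have $p_{k-1}\ge e^{s_--O(\zeta)}p_k$. Moreover, if $M=\lceil\log\ell\rceil$ then
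\[
q_k\le e^{-M(s_--O(\zeta))}p_{k-M}+o(p_k).
\]
\end{corollary}

\begin{proof}
Deleting a separated set lowers the chromatic number by at most one. So the first assertion follows from Lemmas~\ref{l:LD} and~\ref{l:delete}, with $E$ the event that $P$ is tame and $\chi(P)>k$.

For the second, let $E$ be the event that $P$ is tame and has an unresolved cluster $Z$; this is allowed by~\eqref{e:unres}. Let $P'$ be obtained from $P$ as in Lemma~\ref{l:delete}, and suppose that $\chi(P')\le k-M$. Giving a new colour to each deleted set yields a $k$-colouring of $P$. Within $Z^{3\rho}$ the $M$ new colours occur only in $Z^\rho$. Then Lemma~\ref{l:extend}, applied to $P\cap Z^{3\rho}$ with $i=\rho$ and $U=\emptyset$, shows that $Z$ is resolved, which is a contradiction. We may therefore take $E'=\{\chi>k-M\}$.
\end{proof}

\section{Adding points to an obstacle}\label{s:add}

So far nothing prevents $p_k$ from dropping abruptly at a single value of $k$, in which case the chromatic number could be concentrated there. In this section we rule this out.

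\begin{lemma}\label{l:add}
There is a constant $c>0$ such that $p_{k+1}\ge cp_k$.
\end{lemma}

Here is the idea. Start with a pointset needing more than $k$ colours, and sprinkle in a large constant number of points per unit volume. Suppose the result can be coloured with $k+1$ colours. We choose a bounded collection of colour classes which is a representative sample near the heavy tiles, and which contains most of the sprinkled points there. Once the sprinkled points are removed, the sample can be recoloured with many fewer colours. Lemma~\ref{l:extend} then gives a $k$-colouring of the original pointset, which is impossible.

\begin{proof}
Let $C_1$ be an upper bound for the derivative in Corollary~\ref{c:deriv}. There is a constant $c_1$ with $0<c_1\le\min\{1,x_1\}$ such that, for every tame profile $g$ and every $w\colon\R^d\to[0,1]$,
\begin{equation}\label{e:c1}
\int wg\ge x/2\quad\text{implies}\quad\int w\ge c_1 .
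\end{equation}
Indeed, \eqref{e:young} gives $v\int wg\le J(x_2)+1+e^v\int w$, and we take $v$ to be a large constant. Put
\[
\theta=8(C_1+1)/c_1,\qquad m_0=K(2bj+1)^d,\qquad A=m_0e^\theta,
\]
where the constant $j\ge1$ is so large that
\begin{equation}\label{e:j}
c_1(1+\gamma)^j\ge10C_0Ax_2 .
\end{equation}
This is possible because $A$ is polynomial in $j$. Next choose a constant cell side $\eps$ such that $\kappa=1+2\Delta\eps$ satisfies $Ax_2(\kappa^d-1)<c_1/8$, and put $N_1=m_0(h/\eps)^d$. Finally let $M$ be a constant which is large in terms of all of these. In this proof, cells have side $\eps$, and $O(1)$ terms are independent of $M$.

Let $D$ be a Poisson process of intensity $M$ in $W$, independent of $P$, and let $P^+=P\cup D$. Let $Z$ be the set of tiles containing more than $(1+\gamma)\lambda h^d$ points of $P^+$, and let $V=W\cap Z^j$. Let $E$ be the event that
\begin{itemize}
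\item $P$ is tame and $\chi(P)>k$,
\item $|D|\le\sqrt\ell$, and
\item $D$ has at least $M\eps^d/2$ points in every cell of every tile of $W$ within $bj$ steps of a warm tile of $P$.
\end{itemize}
For tame $P$ the last condition concerns at most $N_1$ cells. So $\Prb(E)\ge\frac34p_k(\lambda)$ if $M$ is large. On $E$ the set $Z$ contains all the heavy tiles of $P$ and consists of warm tiles of $P$, so $1\le|Z|\le K$.

Now condition only on $P^+$, and suppose that $\chi(P^+)=k+1$ and $|Z|\le K$. Fix a proper $(k+1)$-colouring of $P^+$. Each point belongs to $D$ independently with probability $u=M/(\lambda+M)$. The \emph{type} of a colour class is the set of cells of $V$ that it meets. There are at most $2^{N_1}$ types, and each class has at most $m_0$ points in $V$. Let $n_\tau$ be the number of classes of type $\tau$, and let $S_\tau$ be the number of these which meet $D\cap V$. The $S_\tau$ are independent, and
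\[
\E\,e^{\theta(S_\tau-Aun_\tau)_+}\le1+\exp\bigl((e^\theta-1)m_0un_\tau-\theta Aun_\tau\bigr)\le2 .
\]
Say that the sprinkling \emph{fails} if $\sum_\tau(S_\tau-Aun_\tau)_+>c_1M/8$, or if some class contains two points of $D\cap V$. The conditional probability of failure is at most $2^{2^{N_1}}e^{-(C_1+1)M}+o(1)$. Since
\[
\Prb(\chi(P^+)=k+1)\le p_k(\lambda+M)\le e^{C_1M}p_k(\lambda),
\]
the probability that $\chi(P^+)=k+1$, $|Z|\le K$ and the sprinkling fails is at most $\frac14p_k(\lambda)$.

We claim that if $E$ occurs and $\chi(P^+)=k+1$, then the sprinkling fails. Suppose not. Select $\lceil Aun_\tau\rceil$ classes of each type $\tau$, giving priority to those which meet $D\cap V$. The number selected is $m=AMx+O(1)$, and they contain all but at most $c_1M/8$ points of $D\cap V$. Let $Y$ and $U$ be the sets of points of $P$ in the selected classes which lie inside and outside $V$ respectively.

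Let $w$ be given by Lemma~\ref{l:LP} for $Y$ and the cells of $V$, and let $g$ be the profile of $P$. Classes of the same type have the same weight, so the selected classes have total weight at most
\[
Au\,w(P^+)+O(1)\le AM\int wg+O(1).
\]
The points of $D$ in them have weight at least $\frac M2\int w-c_1M/8$. Hence
\[
\chi(Y)\le M\Bigl(A\int wg-\frac12\int w+\frac{c_1}8\Bigr)+O(1).
\]
By~\eqref{e:tame} and the choice of $\eps$ we have $A\int wg\le Ax+c_1/8$. If $\int wg\ge x/2$, the bracket is thus at most $Ax-c_1/4$ by~\eqref{e:c1}. Otherwise the same bound holds because $Ax\ge c_1$. So, for large $M$,
\[
\chi(Y)\le m-M'-1,\qquad\text{where }M'=\lceil c_1M/5\rceil .
\]
Keeping the unselected classes, we obtain a colouring of $P\setminus U$ with $k-M'$ colours. The set $U$ avoids $Z^j$ and has at most $m\le2Ax_2M$ points in each tile. By~\eqref{e:j} we may apply Lemma~\ref{l:extend} with $i=0$ and $M'$ unused colours. This gives $\chi(P)\le k$, a contradiction which proves the claim.

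It follows that $p_{k+1}(\lambda+M)\ge\frac12p_k(\lambda)$, and so $p_{k+1}(\lambda)\ge\frac12e^{-C_1M}p_k(\lambda)$.
\end{proof}

\section{The distribution of $\chi(G_{n,r})$}\label{s:law}

By Corollary~\ref{c:ratio} and Lemma~\ref{l:add} there are positive constants $c_2$ and $C_2$ such that
\begin{equation}\label{e:two}
c_2\le\log(p_{k-1}/p_k)\le C_2 .
\end{equation}
Also $p_k(\lambda^\pm)=(1+o(1))p_k(\lambda)$ by Corollary~\ref{c:deriv}.

\begin{proof}[Proof of Theorem~\ref{t:tails}]
Let $\lambda=nr^d=t\ell$, and let $k_n$ be the least $k$ with $Np_k\le1$. Since $\log N\sim\ell$, Lemmas~\ref{l:J} and~\ref{l:LD} show that $k_n/\lambda=f(t)+o(1)$. By~\eqref{e:two}, for fixed $j\ge0$,
\[
e^{-C_2(j+1)}\le Np_{k_n+j}\le e^{-c_2j}
\qquad\text{and}\qquad
e^{c_2j-C_2}\le Np_{k_n-j}\le e^{C_2j}.
\]
By~\eqref{e:crude} and~\eqref{e:two} we have $q_k(\lambda^+)\le C_3p_k(\lambda)$ for a constant $C_3$. So Theorem~\ref{t:global} gives
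\[
e^{-C_3Np_k}-o(1)\le\Prb(\chi(G_{n,r})\le k)\le e^{-Np_k}+o(1),
\]
and the four bounds follow.
\end{proof}

The bounds on the upper tail give arbitrarily many disjoint intervals, each of which contains $\chi(G_{n,r})$ with probability bounded away from zero. So no set of bounded size contains $\chi(G_{n,r})$ whp.

\begin{proof}[Proof of Theorem~\ref{t:gumbel}]
The plan is to show that the first bound in Corollary~\ref{c:ratio} is sharp on average, and hence for most $k$.

Let $p^*=\ell|W|/n$, and define $\lambda_k$ by $p_k(\lambda_k)=p^*$. By Lemma~\ref{l:J}, the derivative $a(x)/x^2$ of $J(x)/x$ lies between positive constants. Define $y_k$ by $J(y_k)/y_k=\ell/k$; we consider only those $k$ for which $y_k$ is within $O(\zeta)$ of $f(T)$. Lemma~\ref{l:LD} gives
\begin{equation}\label{e:lambdak}
k/\lambda_k=y_k+O(\eta),\qquad\lambda_k=\ell/J(y_k)+O(\eta\ell).
\end{equation}
Put $\delta_k=\lambda_k-\lambda_{k-1}$. By definition,
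\begin{equation}\label{e:gap}
\log\frac{p_k(\lambda_k)}{p_k(\lambda_{k-1})}=\log\frac{p_{k-1}(\lambda_{k-1})}{p_k(\lambda_{k-1})},
\end{equation}
so $\delta_k=\Theta(1)$ by Corollary~\ref{c:deriv} and~\eqref{e:two}.

Divide the values of $k$ into blocks of $\lceil\zeta\ell\rceil$ consecutive integers. Over a block, $y_k$ ranges over an interval of length $\Theta(\zeta)$. Call the block \emph{good} if $J'$ varies by at most $\zeta^{1/2}$ on the $2\zeta$-neighbourhood of this interval. These neighbourhoods have bounded overlap and $J'$ has bounded variation. So only $O(\zeta^{-1/2})$ blocks, containing $O(\zeta^{1/2}\ell)$ integers in all, are not good.

Consider a good block, and let $s$ and $a$ be the values of $J'(x)$ and $a(x)$ at some point of its interval. For $k$ in the block and $|\lambda-\lambda_k|\le\sqrt\ell$ we have
\begin{equation}\label{e:good}
s_\pm=s+O(\zeta^{1/2}),\qquad\frac{\partial}{\partial\lambda}\log p_k(\lambda)=a+O(\zeta^{1/2}).
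\end{equation}
Hence~\eqref{e:gap} and Corollary~\ref{c:ratio} give
\[
a\delta_k\ge s-O(\zeta^{1/2})
\]
throughout the block. On the other hand, the derivative of $1/J(x)$ with respect to $x/J(x)$ is $J'(x)/a(x)$. So by~\eqref{e:lambdak} the average of $a\delta_k$ over the block is
\[
s+O(\zeta^{1/2})+O(\eta/\zeta)=s+O(\zeta^{1/2}).
\]
By Markov's inequality, all but a proportion $O(\zeta^{1/4})$ of the block satisfies
\begin{equation}\label{e:reg}
|a\delta_k-s|\le\zeta^{1/4}.
\end{equation}

Let $M=\lceil\log\ell\rceil$. Call $k$ \emph{regular} if all integers within $2M$ of $k$ lie in one good block and satisfy~\eqref{e:reg}. There are $O(M\zeta^{1/4}\ell)$ irregular values. Let $\mathcal E_n$ consist of the $t\in T$ at which $f$ is not differentiable, together with those for which $t\ell\in[\lambda_{k-1},\lambda_k]$ with $k$ irregular. Since $\delta_k=O(1)$, its measure is $O(M\zeta^{1/4})=O(\ell^{-1/(50d)})$.

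Now let $t\in T\setminus\mathcal E_n$, so that $\lambda=t\ell$ lies in $[\lambda_{k-1},\lambda_k]$ for a regular $k$. By~\eqref{e:lambdak} we have $f(t)=y_k+O(\eta)$, and so $s=s(t)+O(\zeta^{1/2})$. For $|j|\le2M$, \eqref{e:good} and~\eqref{e:reg} give
\begin{align*}
\log p_{k+j}(\lambda)&=\log p^*+a(\lambda-\lambda_{k+j})+o(1)\\
&=\log p^*+a(\lambda-\lambda_k)-s(t)j+o(1).
\end{align*}
Since $Np^*=1/t$, there is therefore a number $z_n(t)=k+O(1)$ such that
\[
Np_{k+j}(\lambda)=(1+o(1))\,e^{-s(t)(k+j-z_n(t))}\qquad\text{for }|j|\le2M .
\]
For $|j|\le M$, the second part of Corollary~\ref{c:ratio} now gives
\[
q_{k+j}(\lambda^+)\le e^{-Ms(t)+o(1)}p_{k+j-M}(\lambda)+o(p_{k+j}(\lambda))=(1+o(1))p_{k+j}(\lambda).
\]
So the two bounds in Theorem~\ref{t:global} agree, and the required formula holds at $k+j$ for all $|j|\le M$. As $M\to\infty$, it holds for the remaining values by monotonicity.
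\end{proof}

\section{The Euclidean plane}\label{s:plane}

To prove Theorem~\ref{t:plane} we spread a weight function over a region of large radius $R$. With bounded $\cH(g)$ we can raise the density on this region by an amount of order $1/R$. So we need a member of $\cF$ whose integral falls short of $\beta=\sqrt3/2$ by only $o(1/R)$.

We use the truncated Voronoi cells from the classical proof of Thue's theorem (see~\cite{FT}), together with an estimate for their centres of mass. Given a separated set $I$ and $y\in I$, let $V_y$ be the set of points within $1/\sqrt3$ of $y$ which are closer to $y$ than to any other point of $I$.

\begin{lemma}\label{l:thue}
There is an absolute constant $C>0$ such that
\[
\Bigl|\int_{V_y}(z-y)\,dz\Bigr|\le C\bigl(|V_y|-\beta\bigr).
\]
\end{lemma}

\begin{proof}
The set $V_y$ is a disc of radius $1/\sqrt3$ with some caps removed, each subtending a half-angle of at most $\pi/6$ at $y$. The caps are disjoint, since among any three points in a disc of this radius there are two at distance at most $1$.

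Let $e_\theta$ be the unit vector in direction $\theta$. Let $\tau(\theta)$ be the half-angle of the cap lying in that direction, or $0$ if there is none. Put $S(\tau)=\sin(2\tau)/(2\tau)$, with $S(0)=1$. Computing sector by sector, and noting that $\frac\pi3S(\pi/6)=\beta$, we find that
\[
|V_y|-\beta=\frac16\int_0^{2\pi}\bigl(S(\tau(\theta))-S(\pi/6)\bigr)\,d\theta .
\]
A cap of half-angle $\tau$ has first moment $2\sin^3\tau/(9\sqrt3)$ along its axis, while the integral of $e_\theta$ over its sector is $2\sin\tau$ along that axis. Since $\int_0^{2\pi}e_\theta\,d\theta=0$, it follows that
\[
\int_{V_y}(z-y)\,dz=\frac1{9\sqrt3}\int_0^{2\pi}\Bigl(\frac14-\sin^2\tau(\theta)\Bigr)e_\theta\,d\theta .
\]
On $[0,\pi/6]$ we have $0\le\frac14-\sin^2\tau\le\pi/6-\tau$, and $S(\tau)-S(\pi/6)\ge c(\pi/6-\tau)$ for some $c>0$. Comparing the two integrals gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
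Let $\psi(z)=\exp(-\sqrt{1+|z|^2/R^2})$. Then $|\nabla\psi|\le\psi/R$, and the second derivatives of $\psi$ are $O(\psi/R^2)$. For large $R$, Taylor's theorem and Lemma~\ref{l:thue} give
\[
\int_{V_y}\psi\ge\psi(y)\Bigl(|V_y|-\frac CR\bigl(|V_y|-\beta\bigr)-\frac{C'}{R^2}\Bigr)\ge\psi(y)\Bigl(\beta-\frac{C'}{R^2}\Bigr),
\]
where $C'$ is an absolute constant. The sets $V_y$ with $y\in I$ are disjoint, so $\phi=(\beta-C'/R^2)\psi/\int\psi$ belongs to $\cF$.

Let $u=\sqrt{2/(\pi t)}/R$, and let $g$ equal $1+u$ on the disc of radius $R$ about the origin and $1$ elsewhere. Since $H(1+u)\le u^2/2$, we have $\cH(g)\le1/t$. The disc carries a proportion $c>0$ of $\int\psi$ which does not depend on $R$. Hence
\[
f(t)\ge\int\phi g=\Bigl(\beta-\frac{C'}{R^2}\Bigr)(1+cu),
\]
which exceeds $\beta$ when $R$ is large.
\end{proof}

\end{document}
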